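# Short proofs of the Burnside criteria for quotients of matrix semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guttenberg, Lhote, Shirmohammadi and Worrell recently proved three quantitative finiteness criteria for quotients of finitely generated matrix semigroups, using factorisation forests and Ramsey's theorem. We derive all three from one elementary lemma on matrix products, using neither tool. The proofs are self-contained, work over any field, and give better bounds. In particular, the diameter bound in the second criterion drops from $\min\{2^{O(d^2N)},(N+1)^{2^{O(d)}}\}$ to $2^{O(d^2)}N$.

## 1. Introduction

Let $F$ be a field, let $X\subseteq \mathrm{Mat}_d(F)$ be a set of $m\ge1$ matrices, and let $S$ be the semigroup they generate. Let $\sim$ be a congruence on $S$. The *diameter* of $S/{\sim}$ is the least $k$ such that every class contains a product of at most $k$ generators. It is finite exactly when $S/{\sim}$ is finite.

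Matrices act on row vectors. A matrix $a$ is *rank-stable* if $\operatorname{rk}a^2=\operatorname{rk}a$, that is, if $\operatorname{im}a\cap\ker a=0$. A semigroup is *rank-stable* if all its elements have the same rank. It is *stable* if they all have the same kernel and the same image. The identity of a *subgroup* may be any idempotent matrix.

### Previous results

McNaughton and Zalcstein [11] proved that finitely generated torsion matrix semigroups are finite. Mandel and Simon [10] and Jacob [7] bounded their size in terms of their subgroups, and Jacob also considered certain quotients. Bumpus, Haase, Kiefer, Stoienescu and Tanner [3] proved that finite semigroups of rational matrices have diameter $2^{O(d^2\log d)}$. Their argument was recast in [1] using the factorisation forests of [2].

For arbitrary congruences, the best results I know are the three main theorems of Guttenberg, Lhote, Shirmohammadi and Worrell [4, Theorems 1–3]. They are stated for $F=\mathbb Q$.

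1. If every stable subsemigroup of $S$ meets at most $N$ classes, then the size and diameter of $S/{\sim}$ are at most $[m(N+1)^2]^{(2^{d+3}+1)^{d-1}}$.
2. If every rank-stable subsemigroup of $S$ meets at most $N$ classes, then the diameter is at most $(N+1)(H+1)^d-1$. Here $H=\binom{N+D^2+1}{D^2}$ and $D=\binom d{\lfloor d/2\rfloor}$.
3. If $\sim$ is a congruence on the Zariski closure $\overline S$, and every subgroup of $\overline S$ meets at most $N$ classes, then the diameter of $S/{\sim}$ is at most $2^{2d(d+3)}N^d$.

The first two are stated in [4] as characterisations of finiteness. The converse directions follow by taking $N=|S/{\sim}|$. I know of no proofs of these three bounds other than those in [4].

### Results

Throughout, $F$ is any field, $N\ge1$ is an integer, and
$$D_r=\binom dr,\qquad C=\prod_{r=0}^d D_r\le D^{d-1}\le 2^{d(d-1)}.$$

**Theorem 1.** *If every stable subsemigroup of $S$ meets finitely many classes, then $S/{\sim}$ is finite. If each meets at most $N$ classes, then the size and diameter of $S/{\sim}$ are at most $[m(N+1)]^{6^{d-1}C}$.*

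**Theorem 2.** *If every rank-stable subsemigroup of $S$ meets at most $N$ classes, then the diameter of $S/{\sim}$ is less than $(dN+2)C$.*

**Theorem 3.** *Let $\sim$ be a congruence on the Zariski closure $\overline S\subseteq\mathrm{Mat}_d(\overline F)$. If every subgroup of $\overline S$ meets at most $N$ classes, then the diameter of $S/{\sim}$ is at most $(3N+3)^dC^2$.*

These imply the three theorems of [4] at full strength. Indeed, $H\ge D^2+1\ge 2D$, and
$$
\begin{aligned}
6^{d-1}C&\le (2^{d+3})^{d-1},\\
(dN+2)C&\le (N+1)(2D)^d\le (N+1)(H+1)^d,\\
(3N+3)^dC^2&\le (6N)^d\,2^{2d(d-1)}\le 2^{2d(d+3)}N^d.
\end{aligned}
$$

Linear dependence on $N$ in Theorem 2 is optimal. Take $X=\{2I\}$ over $\mathbb Q$ and identify powers whose exponents agree modulo $N$. The quotient has size and diameter $N$.

### What is simpler

We study one shortest word in each class. Distinct factors of such a word are automatically incongruent, so each theorem reduces to a count.

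| Theorem | Proof in [4] | Proof here |
|---|---|---|
| 1 | Truncates a factorisation forest from [2], tracks the minimum rank of each class, and changes representatives | Factorises a fixed representative greedily |
| 2 | Bounds independent sets of a graph using $\mathrm{End}(\bigwedge^r\mathbb Q^d)$, then finds a clique by Ramsey's theorem | Applies the pigeonhole principle to factors with a common starting point |
| 3 | Takes a forest from [1, 2], proves an absorption property, inserts powers at each cut, regroups, then rebuilds and prunes the tree | Applies the pigeonhole principle to $N+1$ words and cancels a common suffix |

The new points are these three arguments, the improved bounds, and the removal of uniformity from the finiteness statement in Theorem 1.

The basic ingredients are known, and we prove all of them.

- Lemma 4 is Lovász's skew two-families theorem for subspaces [9].
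- For $n=1$, Lemma 5(a,b) is a form of the theorem of Jacob [8] and Reutenauer [14] on pseudo-regular factors. The constant $C$ appears in related results in [12, 13]. We pass to general $n$ by the usual greedy construction of an independent set.
- Lemma 5(c) comes from [5] and [3].
- Lemma 6 combines a standard fact about algebraic groups with the idea of Green's lemma.

Induction on rank, and the counting of kernel–image pairs in Theorem 1, are also used in [4].

## 2. Tools

### Normal words

Order the nonempty words over $X$ by length, breaking ties lexicographically. Call a word *normal* if it is the least word representing its class. This order is compatible with concatenation, so:

> Nonempty factors of normal words are normal, and distinct normal words are incongruent.

The size of $S/{\sim}$ is the number of normal words, and its diameter is their maximum length. Counting prefixes shows that the diameter is at most the size. We apply matrix terms such as rank to a word through the matrix it represents. At most one normal word has rank $0$.

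### Chains

The *type* of a matrix $a$ is the pair $(\ker a,\operatorname{im}a)$. A sequence $a_1,\dots,a_k$ is an *$r$-chain* if each $a_i$ and the product $a_1\cdots a_k$ have rank $r$. For all matrices $a,b$,
$$\operatorname{rk}ab=\operatorname{rk}a-\dim(\operatorname{im}a\cap\ker b),\qquad \ker a\subseteq\ker ab,\qquad \operatorname{im}ab\subseteq\operatorname{im}b.$$
Induction on $k$ gives the following.

> $(*)$ Matrices $a_1,\dots,a_k$ of rank $r$ form an $r$-chain if and only if $\operatorname{im}a_i\cap\ker a_{i+1}=0$ for all $i<k$. In that case each factor $a_i\cdots a_j$ has type $(\ker a_i,\operatorname{im}a_j)$.

This has three immediate consequences.

- Replacing terms of a chain by matrices of the same types preserves the type of the product.
- The rank-stable elements of $S$ with a given kernel, if there are any, form a rank-stable semigroup.
- The rank-stable elements of $S$ with a given type, if there are any, form a stable semigroup.

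**Lemma 4.** *Suppose $F^d=U_i\oplus K_i$ and $\dim U_i=r$ for $0\le i\le D_r$. Then $U_j\cap K_i=0$ for some $i<j$.*

*Proof.* Let $u_i\in\bigwedge^rF^d$ and $\kappa_i\in\bigwedge^{d-r}F^d$ be the wedge products of bases of $U_i$ and $K_i$. The scalar $u_j\wedge\kappa_i\in\bigwedge^dF^d\cong F$ is nonzero exactly when $U_j\cap K_i=0$. If the lemma failed, the matrix $(u_j\wedge\kappa_i)$ would be triangular with nonzero diagonal. The $D_r+1$ vectors $u_j$ would then be linearly independent in a space of dimension $D_r$. ∎

**Lemma 5.** *Let $a_1,\dots,a_k\in\mathrm{Mat}_d(F)$ and $n\ge1$.*

*(a) If the sequence is an $r$-chain and $k\ge nD_r$, then there is an $i$ such that $a_i\cdots a_j$ is rank-stable for at least $n$ values of $j\ge i$.*

*(b) The same conclusion holds for any sequence with $k\ge nC$.*

*(c) If the sequence is an $r$-chain and $k\ge D_r+2$, then some nonempty proper subsequence has a product of the same type as $a_1\cdots a_k$.*

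*Proof.* For an $r$-chain, put $U_i=\operatorname{im}a_i$ and $K_{i-1}=\ker a_i$ for $1\le i\le k$. Choose a complement $U_0$ of $K_0$ and a complement $K_k$ of $U_k$. By $(*)$, we have $F^d=U_i\oplus K_i$ for $0\le i\le k$.

*Part (c).* Apply Lemma 4 to the indices $D_r+1,\dots,1$, in this decreasing order. It gives $1\le i<j<k$ with $U_i\cap K_j=0$. Then $a_1,\dots,a_i,a_{j+1},\dots,a_k$ is an $r$-chain with the same first and last terms.

*Part (a) for $n=1$.* Lemma 4 gives $i<j$ with $U_j\cap K_i=0$. The factor $a_{i+1}\cdots a_j$ has type $(K_i,U_j)$, so it is rank-stable.

*Part (b) for $n=1$.* Suppose no factor is rank-stable. We show for $r=d,\dots,0$ that every factor with $D_d\cdots D_r$ terms has rank less than $r$. Such a factor splits into $D_r$ factors of rank at most $r$: this is trivial for $r=d$, and follows by induction otherwise. If it had rank $r$, these would form an $r$-chain, contradicting (a). For $r=0$ the conclusion is absurd.

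*General $n$.* Put $c=D_r$ in case (a) and $c=C$ in case (b). For $0\le i<j\le k$, say that $i$ *links to* $j$ if $a_{i+1}\cdots a_j$ is rank-stable. Among any $c+1$ indices, one links to another. This is the case $n=1$, applied to the $c$ factors between successive chosen indices.

Suppose every index links to at most $n-1$ others. Repeatedly select the least remaining index, and remove it together with those it links to. Each step removes at most $n$ of the $k+1>nc$ indices. So at least $c+1$ indices are selected, and none links to another. This is a contradiction. ∎

## 3. Proof of Theorem 1

First assume the uniform bound $N$. Let $W_r$ consist of the empty word and the normal words of rank at least $r$. Since at most one normal word has rank $0$, we have $|S/{\sim}|\le|W_1|$. Invertible matrices are rank-stable and all have the same type, so $|W_d|\le N+1$.

Fix $1\le r<d$, and suppose that $n=|W_{r+1}|$ is finite. We bound $|W_r|$.

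**Rank-stable words.** Let $w$ be a normal word of rank $r$. Its shortest prefix of rank $r$ lies in $W_{r+1}X$ and has the same kernel as $w$. Its shortest suffix of rank $r$ lies in $XW_{r+1}$ and has the same image as $w$. Thus the normal words of rank $r$ have at most $(mn)^2$ types. At most $N(mn)^2$ of these words are therefore rank-stable.

**All words.** Given $w\in W_r$, perform $k=D_r$ rounds. In round $i$, remove two prefixes from what remains of $w$:

- first, the longest rank-stable prefix $s_i$ of rank $r$, or the empty word if there is none;
- then, the shortest prefix $t_i$ of rank $r$, or the whole remainder if there is none.

Each $t_i$ is empty or lies in $W_{r+1}X$.

Nothing remains after the last round. Otherwise every $t_i$ has rank $r$, so $s_1t_1,\dots,s_kt_k$ is an $r$-chain. By Lemma 5(a), some $s_it_i\cdots s_jt_j$ is rank-stable of rank $r$. This contradicts the maximality of $s_i$.

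Hence $w=s_1t_1\cdots s_kt_k$. With $B=m(N+1)$, we obtain
$$|W_r|\le\big[(1+Nm^2n^2)(1+mn)\big]^{D_r}\le (Bn)^{3D_r}.$$
If $n\le B^e$ with $e\ge1$, this gives $|W_r|\le B^{6D_re}$. Starting from $|W_d|\le B$, we reach $|W_1|\le B^{6^{d-1}C}$, as required.

Each step uses the hypothesis for only finitely many types. If each stable subsemigroup merely meets finitely many classes, we can choose $N$ separately at each step, and $W_1$ is still finite. ∎

## 4. Proof of Theorem 2

Suppose a normal word has length at least $(dN+2)C$. By Lemma 5(b), it has $dN+2$ rank-stable factors starting at the same position. These are distinct normal words, so they are pairwise incongruent and at most one has rank $0$. Hence $N+1$ of them have the same rank.

Of any two of these, one is a prefix of the other, so they all have the same kernel. They therefore lie in a single rank-stable subsemigroup. That subsemigroup meets at least $N+1$ classes, a contradiction. ∎

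## 5. Proof of Theorem 3

We may assume $F=\overline F$. The closure $\overline S$ is a semigroup, since multiplication is continuous in each variable. For a rank-stable $p\in S$ of rank $r\ge1$, let $G_p$ be the set of elements of $\overline S$ with the same type as $p$.

**Lemma 6.** *(a) $G_p$ is a group.*

*(b) Let $v\in S\cup\{I\}$ be such that $pv$ is rank-stable of rank $r$. If $g\in G_p$ and $gv\sim pv$, then $g\sim p$.*

*Proof.* (a) In a basis adapted to $\operatorname{im}p\oplus\ker p$, the matrices with the type of $p$ are the matrices $\operatorname{diag}(g,0)$ with $g\in\mathrm{GL}_r(F)$. This identifies $G_p$ with a nonempty closed subsemigroup $G$ of $\mathrm{GL}_r(F)$. For $g\in G$, the chain of closed sets $G\supseteq gG\supseteq g^2G\supseteq\cdots$ stabilises, by Hilbert's basis theorem. Hence $gG=G$. It follows that $G$ contains $1$, and then $g^{-1}$.

(b) Let $e$ be the identity of $G_p$. The matrix $ev$ has image $\operatorname{im}pv$, so it has rank $r$ and kernel $\ker p$. Also $\operatorname{im}pv\cap\ker p=0$, because $pv$ is rank-stable with kernel $\ker p$. By $(*)$, the matrix $z=(ev)p$ lies in $G_p$. Now
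$$gz=gvp\sim pvp=pz.$$
Multiply on the right by the inverse of $z$ in $G_p$. ∎

Define $\ell_d=1$ and $\ell_{r-1}=(N+1)D_r(D_r+2)\,\ell_r$ for $1\le r\le d$. We prove by downward induction on $r$ that

> every normal word of length at least $\ell_r$ has rank at most $r$.

This is trivial for $r=d$. Assume it for some $r\ge1$, and suppose that a normal word $w$ has length at least $\ell_{r-1}$ and rank at least $r$. Then every factor of $w$ of length at least $\ell_r$ has rank exactly $r$.

Cut $w$ into $(N+1)D_r$ pieces, each of length at least $(D_r+2)\ell_r$. The pieces form an $r$-chain. By Lemma 5(a), $w$ has a factor $v_0v_1\cdots v_N$, with each $v_i$ made of one or more pieces, such that all the words
$$p_i=v_0\cdots v_i\qquad(0\le i\le N)$$
are rank-stable.

Each $v_i$ can be cut into $D_r+2$ parts of length at least $\ell_r$. By Lemma 5(c), there is a strictly shorter word $v_i'$ of the same type. By $(*)$, the $N+1$ words
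$$w_i=v_0\cdots v_i\,v'_{i+1}\cdots v'_N\qquad(0\le i\le N)$$
all have the type of $p_N$, so they lie in the group $G_{p_N}$. Hence $w_i\sim w_j$ for some $i<j$. Put
$$g=v_0\cdots v_i\,v'_{i+1}\cdots v'_j,\qquad v=v'_{j+1}\cdots v'_N,$$
with $v=I$ if $j=N$. Then $g\in G_{p_j}$, the word $p_jv=w_j$ is rank-stable of rank $r$, and $gv=w_i\sim p_jv$. Lemma 6(b) gives $g\sim p_j$. But $p_j$ is normal and $g$ is shorter. This contradiction completes the induction.

A normal word longer than $\ell_0$ and its prefix of length $\ell_0$ would now be two normal words of rank $0$. So the diameter is at most
$$\ell_0=(N+1)^d\prod_{r=1}^dD_r(D_r+2)\le(3N+3)^dC^2.\qquad∎$$

## 6. A by-product: closed congruences

Theorem 1 needs no uniform bound for finiteness. This also shortens the proof of the following corollary from [4].

**Corollary 7.** *Let $F=\mathbb Q$. Suppose $\sim$ is the intersection of $S\times S$ with a Zariski closed set. If every element of $S/{\sim}$ has finitely many distinct powers, then $S/{\sim}$ is finite.*

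We follow the reduction to algebraic groups in [4]. That paper then invokes theorems of Galuppi–Stanojkovski, Brion and Jordan to get a uniform bound, and we can omit this step. We use two classical facts.

- A closed normal subgroup of a linear algebraic group is the kernel of a rational representation [6, Theorem 11.5].
- Torsion subgroups of $\mathrm{GL}_n(\mathbb Q)$ are finite. Their eigenvalues are roots of unity of degree at most $n$, so they have finite exponent. By Burnside's theorem, a linear group of finite exponent in characteristic zero is finite [15, 8.1.11].

*Proof.* By Theorem 1, it suffices to show that $P/{\sim}$ is finite for each stable subsemigroup $P\ne\{0\}$. View $P$ inside $\mathrm{GL}_r(\mathbb Q)$, as in Lemma 6(a). Let $G$ be its closure in $\mathrm{GL}_r(\overline{\mathbb Q})$, and let $R\subseteq G\times G$ be the closure of $\{(a,b)\in P\times P:a\sim b\}$. Both are groups, by the argument of Lemma 6(a).

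Since $R$ contains the diagonal of $G$, the set $Z=\{g:(g,1)\in R\}$ is a closed normal subgroup of $G$. For $a,b\in P$, the closedness hypothesis gives
$$a\sim b\iff(a,b)\in R\iff ab^{-1}\in Z.$$
Choose a rational representation $\rho:G\to\mathrm{GL}_n(\overline{\mathbb Q})$ with kernel $Z$. Then $\rho(P)\cong P/{\sim}$. As a torsion subsemigroup of a group, $\rho(P)$ is a torsion group.

The finitely many coefficients defining $\rho$ lie in a number field $L$. Thus $\rho(P)\subseteq\mathrm{GL}_n(L)$, which embeds in $\mathrm{GL}_{n[L:\mathbb Q]}(\mathbb Q)$. So $\rho(P)$ is finite. ∎

## References

[1] R. Ait El Manssour, R. Guttenberg, N. Lhote, M. Shirmohammadi, J. Worrell. Revisiting finiteness of matrix monoids. ICALP 2026. arXiv:2611.26143.

[2] R. Ait El Manssour, M. Naraghi, M. Shirmohammadi, J. Worrell. Algebraic closure of matrix sets recognized by 1-VASS. arXiv:2507.09373.

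[3] G. Bumpus, C. Haase, S. Kiefer, P.-I. Stoienescu, J. Tanner. On the size of finite rational matrix semigroups. ICALP 2020. arXiv:1909.04756.

[4] R. Guttenberg, N. Lhote, M. Shirmohammadi, J. Worrell. Burnside problems for matrix semigroup quotients with applications to border complexity. arXiv:2611.26102, 2026.

[5] E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. Polynomial invariants for affine programs. LICS 2018.

[6] J. E. Humphreys. *Linear Algebraic Groups*. Springer, 1975.

[7] G. Jacob. Complexité des demi-groupes de matrices. ICALP 1977, LNCS 52.

[8] G. Jacob. Un théorème de factorisation des produits d'endomorphismes de $K^N$. *J. Algebra* 63 (1980).

[9] L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.

[10] A. Mandel, I. Simon. On finite semigroups of matrices. *Theoret. Comput. Sci.* 5 (1977), 101–111.

[11] R. McNaughton, Y. Zalcstein. The Burnside problem for semigroups. *J. Algebra* 34 (1975), 292–299.

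[12] J. Okniński. Strongly $\pi$-regular matrix semigroups. *Proc. Amer. Math. Soc.* 93 (1985), 215–217.

[13] E. Oregón-Reyes. A new inequality about matrix products and a Berger–Wang formula. *J. Éc. polytech. Math.* 7 (2020), 185–200.

[14] C. Reutenauer. An Ogden-like iteration lemma for rational power series. *Acta Inform.* 13 (1980), 189–197.

[15] D. J. S. Robinson. *A Course in the Theory of Groups*, 2nd ed. Springer, 1996.
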